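\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Sharp convex Sobolev inequalities]{Sharp convex Sobolev and Beckner
inequalities for Markov chains via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The modified logarithmic Sobolev inequality for a finite Markov chain is shown to
imply, with the same constant, the convex Sobolev inequality for every convex
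function $\phi$ such that $1/\phi''$ is concave. Neither reversibility nor a
curvature condition is needed, and the condition on $\phi$ is necessary for smooth
functions. The proof applies the localization lemma for log-concave functions in the
entropy variable $\phi'(f)$. It also covers entropy contraction and factorization.
Furthermore, a maximum principle yields the optimal size-independent Beckner constant
for zero-range processes and Bernoulli-Laplace models with arbitrarily
inhomogeneous rates.
\end{abstract}

\maketitle

\section{Introduction}

The distance of a Markov chain from equilibrium can be measured by many entropies,
and each of them decays at a rate given by its own convex Sobolev inequality.
The best-known members of this family are the Poincar\'e inequality, the modified
logarithmic Sobolev (log-Sobolev) inequality \cite{BoTe06}, and the Beckner
inequalities \cite{Bec89} between them. For diffusions, the Bakry-Emery criterion
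gives the whole family at once \cite{AMTU01,Cha04}. For Markov chains, general
entropies have been treated model by model \cite{Con22,JuYu17}. In this paper, we
show that it is always enough to treat the logarithmic entropy.

We first fix the notation. Consider an irreducible Markov chain on a finite set $S$
with invariant probability measure $\pi$, generator
$\L f(\eta)=\sum_{\xi}Q(\eta,\xi)(f(\xi)-f(\eta))$, and Dirichlet form
$\E(f,g)=-\pi[f\L g]$. We call a function $\phi$ on an open interval $J\subset\R$
{\em admissible} if
$$
  \phi\in C^2(J),\quad \phi''>0,\quad\mbox{and}\quad 1/\phi''\mbox{ is concave}.
$$
The entropy of $f:S\to J$ is $\Ent_\pi^\phi(f)=\pi[\phi(f)]-\phi(\pi[f])$, and
$\lambda_\phi$ denotes the largest constant $\lambda$ in the
{\em convex Sobolev inequality}
\begin{equation}\label{1.csi}
  \lambda\Ent_\pi^\phi(f)\le\E(f,\phi'(f))\quad\mbox{for all }f:S\to J.
\end{equation}
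The density $\rho_t$ of the chain with respect to $\pi$ satisfies
$\frac{d}{dt}\Ent_\pi^\phi(\rho_t)=-\E(\rho_t,\phi'(\rho_t))$, so that
\begin{equation}\label{1.exp}
  \Ent_\pi^\phi(\rho_t)\le e^{-\lambda_\phi t}\Ent_\pi^\phi(\rho_0),\quad t>0.
\end{equation}
The basic examples on $J=(0,\infty)$ are $\phi_1(s)=s\log s-s+1$ and
$\phi_\alpha(s)=(s^\alpha-s)/(\alpha-1)-s+1$ for $1<\alpha\le2$. We write
$\lambda_B(\alpha)=\lambda_{\phi_\alpha}$. Then $\lambda_M=\lambda_B(1)$ is the
modified log-Sobolev constant and $\lambda_P=\lambda_B(2)/2$ is the Poincar\'e constant.
For $\alpha>1$, inequality \eqref{1.csi} is equivalent to the {\em Beckner inequality}
\begin{equation}\label{1.beck}
  \lambda\big(\pi[\rho^\alpha]-1\big)\le\alpha\E(\rho,\rho^{\alpha-1})
  \quad\mbox{for all probability densities }\rho.
\end{equation}

J\"ungel and Yue \cite{JuYu17} proved \eqref{1.csi} for reversible chains by extending
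the Bochner method of Caputo, Dai Pra, and Posta \cite{CDP09}. Their criterion has to be
verified for each $\phi$. They did this for general $\phi$ in the case of
birth-death processes, and for $\phi=\phi_\alpha$ in the case of zero-range,
Bernoulli-Laplace, and random transposition models. For the first two of these
particle systems, the rates have to be nearly homogeneous.
Conforti \cite{Con22} replaced the Bochner identity by couplings and reached general
entropies in several further models.

Two other lines of research do not use the second derivative of the entropy.
First, Adamczak, Polaczyk, and Strzelecki \cite{APS22} proved that
$\lambda_B(\alpha)\ge\lambda_M/3$ for all reversible chains. Recently, Gao, Junge, Xu,
and Zhang \cite{GJXZ26} obtained the sharp comparison $\lambda_B(\alpha)\ge\lambda_M$
through a positive superposition of shifted logarithmic entropies; see also
\cite{LLWW26} for a related use of shifts. Such superpositions are real-analytic,
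and so they miss admissible functions as simple as the one with
$\phi''(s)=\max\{1/s,1\}$. Second, M\"unch \cite{Mun23} and Caputo, M\"unch, and Salez
\cite{CMS24} derived modified log-Sobolev inequalities from contractive couplings.
In particular, $\lambda_M\ge c$ holds for every mean-field zero-range process whose
rate increments are at least $c$ \cite{CMS24}.

Our main result (Theorem \ref{thm.main}) is that
\begin{equation}\label{1.main}
  \lambda_M\le\lambda_\phi\le2\lambda_P
  \quad\mbox{for every chain and every admissible }\phi.
\end{equation}
The upper bound is the usual linearization. The lower bound says that the logarithmic
entropy has the worst exponential decay rate among all admissible entropies.
It is optimal in two respects (Theorem \ref{thm.cube}): equality holds for all
admissible $\phi$ on the hypercube, and a function $\phi\in C^4$ with $\phi''>0$
satisfies $\lambda_\phi\ge\lambda_M$ for all chains {\em if and only if}
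$1/\phi''$ is concave.

The idea of the proof is to keep the entropy variable $u=\phi'(f)$ fixed and to vary
$\phi$. Both sides of \eqref{1.csi} are then linear in the function
$H=((\phi')^{-1})'$, and prescribing the mean of $f$ is one linear constraint on $H$.
Admissibility means that $H$ is log-concave. The localization lemma of Lov\'asz and
Simonovits \cite{LoSi93} therefore reduces the problem to exponential functions $H$
on subintervals, and these correspond to the logarithmic entropy of
truncated functions.

For particular chains, $\lambda_B(\alpha)$ exceeds $\lambda_M$. Our second result
(Theorems \ref{thm.zrp} and \ref{thm.blm}) is the bound
\begin{equation}\label{1.models}
  \lambda_B(\alpha)\ge\alpha c+2(2-\alpha)\frac{c}{L},\quad 1\le\alpha\le2,
\end{equation}
for zero-range processes and Bernoulli-Laplace models on $L$ sites, where $c$ is a lower
bound for the rate increments and for the intensities, respectively. No upper bound
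is assumed, and $\alpha c$ is the best constant that does not depend on $L$.

Section \ref{sec.loc} contains the proof of \eqref{1.main}, and Section \ref{sec.coup}
the coupling criterion behind \eqref{1.models}. The examples follow in
Section \ref{sec.ex}. In Section \ref{sec.app}, we apply the comparison to the contraction
and factorization of entropies. The form of the localization lemma that we need is
proved in the Appendix.

\section{The localization method}\label{sec.loc}

We denote by $\langle x,y\rangle$ the interval with endpoints $x$ and $y$, in either
order. The Bregman divergence of $\phi$ is
\begin{equation}\label{2.D}
  D_\phi(x,y)=\phi(x)-\phi(y)-\phi'(y)(x-y)
  =\int_{\langle x,y\rangle}|\phi'(s)-\phi'(y)|\,ds.
\end{equation}
Let $(Z,\pi)$ be any probability space and $w$ a $\sigma$-finite measure on
$Z\times Z$. For measurable $f:Z\to J$, we set
$$
  I_\phi(f)=\int_{Z\times Z}D_\phi(f(z),f(z'))\,w(dz,dz')\in[0,\infty].
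$$
The following proposition is the core of the paper.

\begin{proposition}\label{prop.comp}
Assume that $\Ent_\pi^{\phi_1}(g)\le I_{\phi_1}(g)$ for every measurable function $g$
with values in a compact subset of $(0,\infty)$. Let $\phi$ be admissible on $J$. Then
$$
  \Ent_\pi^\phi(f)\le I_\phi(f)
$$
for every measurable function $f$ with values in a compact subset of $J$.
\end{proposition}

\begin{proof}
We may assume that $f$ is not $\pi$-a.e.\ constant and that $I_\phi(f)<\infty$.
By \eqref{2.D}, projecting $x$ and $y$ onto a closed interval does not increase
$D_\phi(x,y)$. Truncating $f$ at two levels slightly inside its essential range
therefore does not increase $I_\phi(f)$, and it changes the entropy arbitrarily little.
Thus, we may also assume that $f$ takes values in an interval $[x_-,x_+]$ with $x_-<x_+$
and that $\pi(f=x_\pm)\ge q_0$ for some $q_0>0$.

{\em Step 1: The entropy variable.}
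Let $m=\pi[f]\in(x_-,x_+)$ and $u=\phi'(f)-\phi'(m)$. The function $u$ takes values in
$I=[t_-,t_+]$, where $t_\pm=\phi'(x_\pm)-\phi'(m)$ and $t_-<0<t_+$.
Let $F:I\to[x_-,x_+]$ be the inverse of $\phi'-\phi'(m)$, and put
$$
  H=F'=h\circ F,\quad\mbox{where }h=1/\phi''.
$$
Since $h$ is positive and concave and $F$ is an increasing $C^1$ diffeomorphism,
$\log H$ is Lipschitz continuous, and $(\log H)'=h'\circ F$ a.e.\ is nonincreasing.
Hence $H$ is log-concave. The substitution $s=F(t)$ in \eqref{2.D} gives
\begin{equation}\label{2.DH}
  D_\phi(F(r),F(r'))=\int_{\langle r,r'\rangle}|t-r'|H(t)\,dt,\quad r,r'\in I.
\end{equation}
We introduce two functions on $I$ that depend on $\phi$ only through $u$:
$$
  q(t)=\begin{cases}\pi(u>t)&\mbox{for }t\ge0,\\ -\pi(u<t)&\mbox{for }t<0,\end{cases}
  \qquad
  p(t)=\int_{Z\times Z}|t-u(z')|\,1_{\langle u(z),u(z')\rangle}(t)\,w(dz,dz').
$$
Then $q_0\le q(t)\operatorname{sign}t\le1$ for a.e.\ $t\in I$, and by Fubini's theorem,
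\begin{equation}\label{2.fub}
  \pi\bigg[\int_0^u\psi(t)\,dt\bigg]=\int_Iq(t)\psi(t)\,dt
  \quad\mbox{for bounded measurable }\psi.
\end{equation}
We have $f-m=\int_0^uH\,dt$ and $\Ent_\pi^\phi(f)=\pi[D_\phi(f,m)]$, where
$D_\phi(f,m)=\int_0^utH\,dt$ by \eqref{2.DH}. Consequently,
\begin{equation}\label{2.lin}
  \int_IqH\,dt=0,\qquad \Ent_\pi^\phi(f)=\int_ItqH\,dt,\qquad I_\phi(f)=\int_IpH\,dt.
\end{equation}
As $H$ is bounded away from zero, $p$ is integrable. With $R(t)=p(t)-tq(t)$, our task is
to show that $\int_IRH\,dt\ge0$.

{\em Step 2: Exponential weights.}
Let $t_-\le a<0<b\le t_+$ and $\theta\in\R$. We claim that
\begin{equation}\label{2.needle}
  \int_a^bq(t)e^{\theta t}dt=0\quad\mbox{implies}\quad
  \int_a^bR(t)e^{\theta t}dt\ge0.
\end{equation}
Let $v=\max\{a,\min\{u,b\}\}$ and $g_\sigma=e^{\sigma v}$ for $\sigma\neq0$.
For either sign of $\sigma$,
\begin{equation}\label{2.D1}
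  D_{\phi_1}(e^{\sigma r},e^{\sigma r'})
  =\sigma^2\int_{\langle r,r'\rangle}|t-r'|e^{\sigma t}dt,\quad r,r'\in\R.
\end{equation}
Up to endpoints, $\langle v(z),v(z')\rangle=\langle u(z),u(z')\rangle\cap[a,b]$.
Moreover, $|t-v(z')|\le|t-u(z')|$ for $t\in[a,b]$. Our assumption and \eqref{2.D1}
therefore yield
\begin{equation}\label{2.test}
  \Ent_\pi^{\phi_1}(g_\sigma)\le I_{\phi_1}(g_\sigma)
  \le\sigma^2\int_a^bp(t)e^{\sigma t}dt.
\end{equation}

Suppose that the first integral in \eqref{2.needle} vanishes. If $\theta\neq0$, then
\eqref{2.fub} shows that $\pi[g_\theta]=1+\theta\int_a^bqe^{\theta t}dt=1$. Hence
$$
  \Ent_\pi^{\phi_1}(g_\theta)=\pi[D_{\phi_1}(g_\theta,1)]
  =\theta^2\int_a^btq(t)e^{\theta t}dt,
$$
and \eqref{2.test} with $\sigma=\theta$ is the claim. If $\theta=0$, then
$\pi[v]=\int_a^bq\,dt=0$, and
$$
  \lim_{\sigma\to0}\sigma^{-2}\Ent_\pi^{\phi_1}(g_\sigma)=\frac12\Var_\pi(v)
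  =\frac12\pi[v^2]=\int_a^btq(t)\,dt.
$$
The claim follows after dividing \eqref{2.test} by $\sigma^2$ and letting $\sigma\to0$.

{\em Step 3: Localization.}
By \eqref{2.needle} and the first identity in \eqref{2.lin}, Lemma \ref{lem.loc}
(see Appendix) applies to the log-concave function $H/H(0)$. It gives
$\int_IRH\,dt\ge0$, as required.
\end{proof}

We now return to Markov chains.

\begin{theorem}\label{thm.main}
For every irreducible Markov chain on a finite state space, reversible or not, and
every admissible function $\phi$,
$$
  \lambda_M\le\lambda_\phi\le2\lambda_P.
$$
In particular, the convex Sobolev inequality \eqref{1.csi} and the decay estimate
\eqref{1.exp} hold with constant $\lambda_M$.
\end{theorem}

\begin{remark}\rm
For reversible chains and $\phi=\phi_\alpha$, the lower bound is due to \cite{GJXZ26}.
The theorem also covers entropies on bounded intervals, such as
$\phi(s)=-\sqrt{1-s^2}$ on $|s|<1/\sqrt2$. Finiteness of $S$ plays no role in
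Proposition \ref{prop.comp}, which applies equally to reversible chains on countable
spaces, for instance to birth-death processes on $\N$. \qed
\end{remark}

\begin{proof}
With $\psi(s)=s\phi'(s)-\phi(s)$, we have
$x(\phi'(x)-\phi'(y))=D_\phi(x,y)+\psi(x)-\psi(y)$.
Since $\pi$ is invariant, $\pi[\L\psi(f)]=0$, and so
$$
  \E(f,\phi'(f))=\sum_{\eta,\xi}\pi(\eta)Q(\eta,\xi)D_\phi(f(\eta),f(\xi)).
$$
The lower bound is trivial if $\lambda_M=0$. Otherwise, it is Proposition \ref{prop.comp}
with $Z=S$ and $w(\eta,\xi)=\pi(\eta)Q(\eta,\xi)/\lambda_M$.
For the upper bound, we insert $f=x+\eps g$ with $x\in J$ into \eqref{1.csi},
divide by $\eps^2\phi''(x)$, and let $\eps\to0$. This gives
$\frac12\lambda_\phi\Var_\pi(g)\le\E(g,g)$.
\end{proof}

\section{The coupling method}\label{sec.coup}

In this section, the chain is reversible, and we write $\eta\sim\xi$ if $\eta\neq\xi$
and $Q(\eta,\xi)>0$. We suppose that neighboring states can be coupled without
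being separated.

\begin{assumption}\label{ass}
There are constants $\kappa>0$, $r\ge0$ and, for each pair $\eta\sim\xi$, a function
$k:S\times S\to[0,\infty)$ such that

\noindent{\rm (i)} for all $f:S\to\R$,
$$
  \L f(\eta)=\sum_{\eta',\xi'}k(\eta',\xi')(f(\eta')-f(\eta)),\qquad
  \L f(\xi)=\sum_{\eta',\xi'}k(\eta',\xi')(f(\xi')-f(\xi));
$$
{\rm (ii)} $k(\eta',\xi')>0$ only if $\eta'=\xi'$ or $\eta'\sim\xi'$;

\noindent{\rm (iii)} $\sum_{\omega\in S}k(\omega,\omega)\ge\kappa$, $k(\eta,\eta)\ge r$,
and $k(\xi,\xi)\ge r$.
\end{assumption}

\begin{proposition}\label{prop.coup}
Under Assumption \ref{ass}, $\lambda_B(\alpha)\ge\alpha\kappa+2(2-\alpha)r$ for
$1\le\alpha\le2$, and $\lambda_\phi\ge\kappa+2r$ for every admissible $\phi$.
\end{proposition}

\begin{remark}\rm
The bound $\lambda_M\ge\kappa$ is due to M\"unch \cite{Mun23}. The idea of studying
an optimizer at its steepest edge is taken from \cite{CMS24,Mun23}.
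The gain from coalescing jumps is the counterpart of \cite[Lemma 2.1]{Con22}, where
it is combined with an additional integrated estimate that we do not need. \qed
\end{remark}

\begin{proof}
By Theorem \ref{thm.main}, the second statement follows from the first one with
$\alpha=1$. It suffices to treat $1<\alpha<2$, since for fixed $f>0$ both sides of
\eqref{1.csi} with $\phi=\phi_\alpha$ are continuous in $\alpha\in[1,2]$.
Let $s=\alpha-1$ and $\lambda<\alpha\kappa+2(2-\alpha)r$. Let $\rho$ minimize
$$
  \Phi(\rho)=\frac{\alpha}{2}\sum_{\eta,\xi}\pi(\eta)Q(\eta,\xi)
  \big(\rho(\xi)-\rho(\eta)\big)\big(\rho(\xi)^s-\rho(\eta)^s\big)
  -\lambda\big(\pi[\rho^\alpha]-1\big)
$$
over the compact set of probability densities. We show that $\rho$ is constant.
Then $\Phi\ge0$, which is \eqref{1.beck}.

First, $\rho$ is positive. Otherwise, by irreducibility, some edge joins a zero of
$\rho$ to a point where $\rho$ has a value $y>0$. Replace $\rho$ by
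$(1-\eps)\rho+\eps$. For each such edge, the product of the two differences changes by
$-y\eps^s+O(\eps)$, while all other terms in $\Phi$ change by $O(\eps)$. As $s<1$, this
contradicts minimality. Thus, with $u=\rho^s$, the Euler-Lagrange equation states that
\begin{equation}\label{3.EL}
  -\L u-s\rho^{s-1}\L\rho-\lambda u\quad\mbox{is constant on }S.
\end{equation}

Suppose that $\rho$ is not constant, and choose $\eta\sim\xi$ such that
$\ell=u(\xi)-u(\eta)>0$ is maximal. Put $x=\rho(\eta)<y=\rho(\xi)$. Subtracting the
values of \eqref{3.EL} at $\xi$ and $\eta$ and using Assumption \ref{ass} (i), we find
that $\lambda\ell=\sum k(\eta',\xi')G(\eta',\xi')$, where
$$
  G(\eta',\xi')=\big[\ell-u(\xi')+u(\eta')\big]
  +s\big[x^{s-1}(\rho(\eta')-x)-y^{s-1}(\rho(\xi')-y)\big].
$$

Let $\eta'\sim\xi'$. The first bracket is nonnegative by the choice of $\ell$.
This means that $\rho(\xi')\le T(\rho(\eta'))$, where $T(t)=(t^s+\ell)^{1/s}$.
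The function $T$ is concave, because $T'(t)=(1+\ell t^{-s})^{(1-s)/s}$ is decreasing.
Furthermore, $T(x)=y$ and $T'(x)=x^{s-1}/y^{s-1}$. It follows that
$\rho(\xi')-y\le T'(x)(\rho(\eta')-x)$, so the second bracket is nonnegative too.
Hence $G(\eta',\xi')\ge0$.

On the diagonal, we have
$$
  G(\omega,\omega)=\alpha\ell+s(x^{s-1}-y^{s-1})\rho(\omega)\ge\alpha\ell.
$$
Moreover, by the convexity of $t\mapsto t^{s-1}$,
$$
  G(\eta,\eta)+G(\xi,\xi)=2\ell+s(x^{s-1}+y^{s-1})(y-x)
  \ge2\ell+2s\int_x^yt^{s-1}dt=4\ell.
$$
Assumption \ref{ass} (ii)-(iii) now gives
$$
  \lambda\ell\ge\alpha\ell\sum_\omega k(\omega,\omega)
  +r\big(G(\eta,\eta)+G(\xi,\xi)-2\alpha\ell\big)
  \ge\big(\alpha\kappa+2(2-\alpha)r\big)\ell,
$$
which contradicts the choice of $\lambda$.
\end{proof}

\section{Examples}\label{sec.ex}

The first three models below are those of \cite{JuYu17}, with the same normalization.
The fourth one shows that Theorem \ref{thm.main} cannot be improved.
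We denote by $e_x$ the configuration with a single particle at the site
$x\in\{1,\ldots,L\}$, where $L\ge2$.

\subsection{Zero-range processes}

Let $N\ge1$ and $S=\{\eta\in\N^L:\sum_x\eta_x=N\}$, where $0\in\N$. Given rates
$c_x:\N\to[0,\infty)$ with $c_x(0)=0$ and $c_x(n)>0$ for $n>0$, the generator is
$$
  \L f(\eta)=\frac1L\sum_{x\neq y}c_x(\eta_x)\big(f(\eta-e_x+e_y)-f(\eta)\big).
$$
It is reversible with respect to
$\pi(\eta)\propto\prod_x\prod_{n=1}^{\eta_x}c_x(n)^{-1}$.

\begin{theorem}\label{thm.zrp}
Assume that $c_x(n+1)-c_x(n)\ge c>0$ for all $x$ and $n$. Then \eqref{1.models} holds,
and $\lambda_\phi\ge(1+2/L)c$ for every admissible $\phi$. For each $\alpha\in[1,2]$,
$\alpha c$ is the largest lower bound for $\lambda_B(\alpha)$ that is valid for all
$L$, all $N$, and all such rates.
\end{theorem}

\begin{remark}\label{rem.zrp}\rm
The constant in \cite{JuYu17} is $\alpha c-(3+2^{\alpha-2}-\alpha)\delta$, and the
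increments have to lie in $[c,c+\delta]$ with $\delta<2^{2-\alpha}c$. For arbitrary
$\delta$, a size-independent bound for $\lambda_M$ was first found in \cite{HeSa21}.
The bounds $\lambda_M\ge c$ \cite{CMS24} and $\lambda_P\ge c$ \cite{BCDP06}, combined with
$\lambda_B(\alpha)\ge\lambda_M$ \cite{GJXZ26} and
$\lambda_B(\alpha)\ge4(\alpha-1)\lambda_P/\alpha$ \cite{APS22}, give
$\lambda_B(\alpha)\ge c\max\{1,4(\alpha-1)/\alpha\}$. This is smaller than $\alpha c$
for all $1<\alpha<2$.

The methods of \cite{Con22,JuYu17} also yield the exponential decay of
$\E(\rho_t,\phi'(\rho_t))$ at the same rate. We do not claim this stronger property.
For large $\delta$, the logarithmic entropy need not even be convex in time
\cite[Section 4]{CDP09}. \qed
\end{remark}

\begin{proof}
Neighbors have the form $\eta=\zeta+e_x$, $\xi=\zeta+e_y$, where $x\neq y$ and $\zeta$
has $N-1$ particles. We use the standard coupling in which the extra particle is tagged.
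Let $\Delta_z=c_z(\zeta_z+1)-c_z(\zeta_z)\ge c$. We define $k$ by adding up the following
rates:
\begin{itemize}
\item[(a)] $c_z(\zeta_z)/L$ to $(\eta-e_z+e_v,\xi-e_z+e_v)$, for $z\neq v$ with
$\zeta_z>0$;
\item[(b)] $c/L$ to $(\zeta+e_v,\zeta+e_v)$, for every site $v$;
\item[(c)] $(\Delta_x-c)/L$ to $(\zeta+e_v,\xi)$ for $v\neq x$, and
$(\Delta_y-c)/L$ to $(\eta,\zeta+e_v)$ for $v\neq y$.
\end{itemize}
In the first component, a particle moves from $z\neq x$ to a given other site at the rate
$c_z(\eta_z)/L$, and from $x$ at the rate $(c_x(\zeta_x)+\Delta_x)/L=c_x(\eta_x)/L$.
The second component is analogous. All target pairs are equal or neighbors.
By (b), Assumption \ref{ass} holds with $\kappa=c$ and $r=c/L$, and
Proposition \ref{prop.coup} gives the lower bounds.

For the optimality, take $N=1$ and $c_x(n)=cn$, so that $\L f=c(\pi[f]-f)$ with $\pi$
uniform on $L$ points. For $\alpha>1$, the density of a point mass in
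\eqref{1.beck} shows that
$$
  \lambda_B(\alpha)\le\alpha c\,\frac{1-L^{-1}}{1-L^{1-\alpha}}\to\alpha c
  \quad\mbox{as }L\to\infty.
$$
Since $\lambda_M\le\lambda_B(\alpha)$ for every $\alpha>1$, it also follows that
$\limsup_{L\to\infty}\lambda_M\le c$.
\end{proof}

\subsection{Bernoulli-Laplace models}

Let $1\le N\le L-1$ and $S=\{\eta\in\{0,1\}^L:\sum_x\eta_x=N\}$. Given intensities
$c_x>0$, the generator
$$
  \L f(\eta)=\frac1L\sum_{x\neq y}c_x\eta_x(1-\eta_y)\big(f(\eta-e_x+e_y)-f(\eta)\big)
$$
is reversible with respect to $\pi(\eta)\propto\prod_xc_x^{-\eta_x}$.

\begin{theorem}\label{thm.blm}
Assume that $c_x\ge c>0$ for all $x$. Then all conclusions of Theorem \ref{thm.zrp} hold.
\end{theorem}

\begin{remark}\rm
The result in \cite{JuYu17} is $\alpha c-(\frac52+2^{\alpha-3}-\alpha)\delta$ for
intensities in $[c,c+\delta]$ with $\delta\le2^{2-\alpha}c$. The right-hand side of
\eqref{1.models} is the refined constant obtained there for $\delta=0$. Thus, this
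constant remains valid for every $\delta$. \qed
\end{remark}

\begin{proof}
Neighbors are $\eta=\zeta+e_x$ and $\xi=\zeta+e_y$ with $x\neq y$ and
$\zeta_x=\zeta_y=0$. Let $A=\{z:\zeta_z=1\}$, so $|A|=N-1$. We use the rates
\begin{itemize}
\item[(a)] $c_z/L$ to $(\eta-e_z+e_v,\xi-e_z+e_v)$, for $z\in A$ and
$v\notin A\cup\{x,y\}$;
\item[(b)] $c_z/L$ to $(\eta-e_z+e_y,\xi-e_z+e_x)$, for $z\in A$;
\item[(c)] $c/L$ to $(\zeta+e_v,\zeta+e_v)$, for $v\notin A$;
\item[(d)] $(c_x-c)/L$ to $(\zeta+e_v,\xi)$ for $v\notin A\cup\{x\}$, and
$(c_y-c)/L$ to $(\eta,\zeta+e_v)$ for $v\notin A\cup\{y\}$.
\end{itemize}
The jumps of the particles in $A$ are accounted for by (a) and (b), and those of the
extra particle by (c) and (d). All target pairs are equal or neighbors. Those in (b)
and (c) lie on the diagonal, and their total rate is at least
$(N-1)c/L+(L-N+1)c/L=c$. Hence Assumption \ref{ass} holds with $\kappa=c$ and $r=c/L$,
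and we apply Proposition \ref{prop.coup}. For $N=1$ and $c_x=c$, the chain is the one
used for the optimality in Theorem \ref{thm.zrp}.
\end{proof}

\subsection{Random transposition model}

Let $S$ be the symmetric group on $n\ge2$ letters, and let each transposition be applied
at the rate $2/(n(n-1))$. Bobkov and Tetali \cite[Section 4]{BoTe06} proved that
$\lambda_B(\alpha)\ge\alpha(n+2)/(n(n-1))$, and the spectral gap is
$\lambda_P=2/(n-1)$. Letting $\alpha\to1$ and using Theorem \ref{thm.main}, we infer that
$$
  \frac{n+2}{n(n-1)}\le\lambda_\phi\le\frac{4}{n-1}
  \quad\mbox{for every admissible }\phi.
$$
Thus, all admissible entropies decay at a rate of order $1/n$, whereas the Bochner method
gives $8/(n(n-1))$ for power entropies \cite{JuYu17}. For $\phi=\phi_\alpha$, we do not
improve on \cite{BoTe06}.

\subsection{Random walk on the hypercube}

Let $S=\{-1,1\}^n$ and $\L f(\eta)=\frac12\sum_{i=1}^n(f(\eta^i)-f(\eta))$, where
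$\eta^i$ is obtained from $\eta$ by changing the sign of the $i$th coordinate.

\begin{theorem}\label{thm.cube}
On the hypercube, $\lambda_\phi=\lambda_M=2$ for every admissible $\phi$. Conversely,
let $\phi\in C^4(J)$ with $\phi''>0$. If $\lambda_\phi\ge\lambda_M$ on the hypercube for
all $n$, then $1/\phi''$ is concave.
\end{theorem}

\begin{remark}\rm
The first statement is well known. The concavity of $1/\phi''$ is the classical condition
for the tensorization of entropies \cite{Cha04,LaOl00}, so its necessity is to be
expected. We include the short proof. \qed
\end{remark}

\begin{proof}
For $\xi=\eta^i$, set $k(\eta^j,\xi^j)=\frac12$ for $j\neq i$ and
$k(\eta,\eta)=k(\xi,\xi)=\frac12$. Then Assumption \ref{ass} holds with $\kappa=1$ and
$r=\frac12$, so $\lambda_M\ge2$. The function $v=n^{-1/2}\sum_i\eta_i$ satisfies
$\L v=-v$, so $\lambda_P\le1$. The first statement follows from Theorem \ref{thm.main}.

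Next, let $g=v^2-1$ and $\sigma=2-2/n$. Then $\L g=-2g$, the functions $v$, $g$, $vg$,
and $v^3$ have mean zero, $\pi[g^2]=\pi[v^2g]=\sigma$, and $\pi[v^4]=\sigma+1$.
For $x\in J$ and $\beta\in\R$, put $f=x+\eps v+\beta\eps^2g$. As
$-\L f=f-x+\beta\eps^2g$, a Taylor expansion around $x$ gives
\begin{align*}
  \E(f,\phi'(f))-2\Ent_\pi^\phi(f)
  &=\pi\big[(f-x)\phi'(f)-2(\phi(f)-\phi(x))\big]+\beta\eps^2\pi[g\phi'(f)]\\
  &=\eps^4\Big(\sigma\big(\phi''(x)\beta^2+\phi^{(3)}(x)\beta\big)
  +\frac{\sigma+1}{12}\phi^{(4)}(x)\Big)+o(\eps^4).
\end{align*}
By assumption, the coefficient of $\eps^4$ is nonnegative. We choose
$\beta=-\phi^{(3)}(x)/(2\phi''(x))$ and let $n\to\infty$. This leads to
$\phi''\phi^{(4)}\ge2(\phi^{(3)})^2$, which is equivalent to $(1/\phi'')''\le0$.
\end{proof}

\section{Application: Contraction and factorization of entropies}\label{sec.app}

Proposition \ref{prop.comp} is not restricted to continuous time. For a real random
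variable $U$, we write $\Ent^\phi(U)=\mathrm{E}[\phi(U)]-\phi(\mathrm{E}[U])$.

\begin{theorem}\label{thm.sdpi}
Let $X,Y_1,\ldots,Y_n$ be random variables with finite ranges, and let
$a_1,\ldots,a_n\ge0$. If the inequality
\begin{equation}\label{5.BL}
  \sum_{i=1}^na_i\Ent^\phi\big(\mathrm{E}[f(X)|Y_i]\big)\le\Ent^\phi(f(X))
  \quad\mbox{for all $J$-valued }f
\end{equation}
holds for $\phi=\phi_1$ and $J=(0,\infty)$, then it holds for every admissible $\phi$.
\end{theorem}

\begin{remark}\rm
For $n=1$, this says that the strong data processing constant \cite{Rag16} of the relative
entropy dominates that of every admissible entropy, for each fixed input law and channel.
For $X=(Y_1,\ldots,Y_n)$, it says that the hypercontractivity ribbon is contained in the
$\Phi$-ribbon of Beigi and Gohari \cite{BeGo18} for every admissible function.
If the $Y_i$ are blocks of coordinates of $X$, it transfers the approximate factorization
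of the logarithmic entropy to all admissible entropies without loss. \qed
\end{remark}

\begin{proof}
Let $A=\sum_ia_i-1$. If $A\le0$, then \eqref{5.BL} follows from Jensen's inequality.
Let $A>0$ and $U_i=\mathrm{E}[f(X)|Y_i]$. For every $J$-valued function $g_i$,
$$
  \mathrm{E}\big[D_\phi(f(X),g_i(Y_i))\big]
  =\Ent^\phi(f(X))-\Ent^\phi(U_i)+\mathrm{E}\big[D_\phi(U_i,g_i(Y_i))\big].
$$
The last term is nonnegative, and it vanishes if $g_i(Y_i)=U_i$. Therefore,
\eqref{5.BL} is equivalent to
$$
  \Ent^\phi(f(X))\le\frac1A\sum_{i=1}^na_i\,\mathrm{E}\big[D_\phi(f(X),g_i(Y_i))\big]
  \quad\mbox{for all }f,g_1,\ldots,g_n.
$$
We apply Proposition \ref{prop.comp}, where $Z$ is the disjoint union of the ranges of
$X,Y_1,\ldots,Y_n$, $\pi$ is the law of $X$, and $w$ is the sum of the laws of $(X,Y_i)$
with weights $a_i/A$.
\end{proof}

\begin{appendix}
\section{Localization of log-concave functions}

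The next lemma is a one-dimensional case of the localization lemma \cite{LoSi93}.
The proof adapts the extreme-point argument of Fradelizi and Gu\'edon \cite{FrGu04}.
We give it in full because our functions $q$ and $R$ are not continuous.

\begin{lemma}[Localization]\label{lem.loc}
Let $I=[t_-,t_+]$ with $t_-<0<t_+$, let $R\in L^1(I)$, and let $q$ be measurable with
$0<q_0\le q(t)\operatorname{sign}t\le1$ a.e. Assume that the implication
\eqref{2.needle} holds for all $t_-\le a<0<b\le t_+$ and $\theta\in\R$. Then
$\int_IRH\,dt\ge0$ for all $H$ in
$$
  {\mathcal C}=\Big\{H:I\to[0,\infty)\mbox{ log-concave}:\
  H(0)=1,\ \int_IqH\,dt=0\Big\}.
$$
\end{lemma}

\begin{proof}
First, the functions in ${\mathcal C}$ are uniformly bounded. Let $H(t_0)=M>1$, say with
$t_0>0$, and put $\beta=(\log M)/t_0$. By log-concavity, $H(t)\ge e^{\beta t}$ on
$[0,t_0]$ and $H(t)\le e^{\beta t}$ for $t<0$. Thus,
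$$
  q_0\frac{M-1}{\beta}\le\int_0^{t_+}qH\,dt=\int_{t_-}^0|q|H\,dt\le\frac1\beta,
$$
and $M\le1+1/q_0$. The case $t_0<0$ is symmetric. Log-concave functions are unimodal, so
their total variations are uniformly bounded as well. By Helly's theorem, every sequence in
${\mathcal C}$ has a pointwise convergent subsequence. By dominated convergence, the limit
belongs to ${\mathcal C}$, and $\int_IRH\,dt$ and $\int_IH^2dt$ converge along the
subsequence.

Suppose that the assertion is false. Then $\int_IRH\,dt$ attains a negative minimum on
${\mathcal C}$. Among the minimizers, we choose one, called $H$, for which $\int_IH^2dt$ is
maximal. This function does not vanish a.e., so the constraint forces it to have a positive
integral on each side of $0$. Hence $\{H>0\}$ is an interval with endpoints $a<0<b$.
For $\theta\in\R$, define
$$
  H_\theta^-(t)=\min\{2H(t),e^{\theta t}\},\qquad
  H_\theta^+(t)=\big(2H(t)-e^{\theta t}\big)_+.
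$$
These functions equal $1$ at $t=0$, and their average is $H$. Both are log-concave.
This is clear for $H_\theta^-$. For the other one, we write
$H_\theta^+(t)=e^{\theta t}\chi(\log(2H(t))-\theta t)$, where $\chi(y)=(e^y-1)_+$ is
nondecreasing and log-concave.

The integral $\int_IqH_\theta^+dt$ is continuous in $\theta$. It tends to
$2\int_{t_-}^0qH\,dt<0$ as $\theta\to+\infty$ and to $2\int_0^{t_+}qH\,dt>0$ as
$\theta\to-\infty$. So it vanishes for some $\theta$, and then
$H_\theta^\pm\in{\mathcal C}$. Since $H$ is their average, both are minimizers.
The strict convexity of $\int_IH^2dt$ and the choice of $H$ imply that $H_\theta^-=H$ a.e.
This means that $H(t)=e^{\theta t}$ a.e.\ on $(a,b)$. We arrive at
$\int_a^bqe^{\theta t}dt=0$ and $\int_a^bRe^{\theta t}dt<0$, which contradicts
\eqref{2.needle}.
\end{proof}

\end{appendix}

\end{document}
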